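\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\pf{\noindent{\bf Proof:} \ }
\def\endpf{$\|$ \bigskip}
\def\np{\noindent}

\begin{document}
\title{The bridge index of twisted closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $L$ be the closure of a braid $\beta$ on $n\geq 3$ strands, and let $\omega(\beta)$ be the fractional Dehn twist coefficient of $\beta$. We prove that if $|\omega(\beta)|>n-2$, then $L$ has bridge index $n$, and hence braid index $n$. The bound is sharp for every $n$. This answers two questions of Feller and Hubbard, who obtained braid index $n$ from the hypothesis $|\omega(\beta)|>n-1$. We also prove that if $n\geq4$ and $|\omega(\beta)|>n-1$, then every $n$-braid with closure $L$ is conjugate to $\beta$. The proofs use the braid foliation of a bridge sphere. A count of singularities handles every foliation except one with alternating signs, and we exclude that one by moving the sphere until its arcs become inessential.
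\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:intro}

Let $\beta$ be an $n$-braid, with closure $L\subset S^3$ and axis $A$. The fractional Dehn twist coefficient $\omega(\beta)$ measures how far $\beta$ twists around the boundary of the disc \cite{Ma,HKM}. It is normalized so that the full twist $\Delta^2$ has coefficient $1$. A {\em $b$-bridge sphere} for $L$ cuts $(S^3,L)$ into two trivial $b$-string tangles, and the least possible $b$ is the {\em bridge index} of $L$. Two of the discs that fibre the complement of $A$ form an $n$-bridge sphere. So the bridge index is at most the braid index, which is at most $n$. We determine how much twisting forces equality.\\

\np{\bf Main Theorem: Let $L$ be the closure of an $n$-braid $\beta$.
\begin{enumerate}
\item[(a)] If $L$ has a $b$-bridge sphere with $3\leq b<n$, then $|\omega(\beta)|\leq b-1$.
\item[(b)] If $n\geq3$ and $|\omega(\beta)|>n-2$, then the bridge index and the braid index of $L$ both equal $n$.
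\item[(c)] If $n\geq4$ and $|\omega(\beta)|>n-1$, then $L$ has only one $n$-bridge sphere up to isotopy, and every $n$-braid whose closure is isotopic to $L$ is conjugate to $\beta$.
\end{enumerate}}

Parts (a) and (b) are sharp. To see this, let $2\leq b<n$ and take two parallel Heegaard tori in $S^3$. Draw a curve of class $(n-1,1)$ on the inner one and a curve of class $(1,b-1)$ on the outer one. About the core of the outer solid torus, this link is the closure of an $n$-braid $\Delta^{2(b-1)}\beta_0$, where $\beta_0$ involves only the first $n-1$ strands. So its coefficient is $b-1$. About the other core it is a closed $b$-braid. For $b=n-1$ we can stabilize this $b$-braid with either sign, so the conclusion of (c) can fail when $\omega=n-2$. We do not decide where between $n-2$ and $n-1$ the exact threshold in (c) lies.\\

We use braid foliations, as in Wrinkle's paper \cite{Wr}. There, two closed braid presentations of a knot are compared through the braid foliation of an annulus. Simplification leaves a checkerboard of singularities with alternating signs, and the checkerboard is then attacked by looking for inessential arcs. A similar pattern appears here, with a bridge sphere in place of the annulus, although no result of \cite{Wr} is needed. Counting singularities gives the bound $|\omega|\leq b$. The difficulty is the last unit. If $|\omega|>b-1$, the signs must alternate at every height where the arcs are essential. This is too rigid to allow the sphere to pass from an inessential arc on one side to an inessential arc on the other.\\

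Section \ref{section:background} sets up the foliation and counts its singularities. In Section \ref{section:I} we choose suitable heights for the bridge sphere. Section \ref{section:II} treats the alternating foliation, and then compares two braid axes on one sphere. Section \ref{section:main} assembles the proof and gives a consequence for transverse links.\\

{\bf Remark:} Malyutin and Netsvetaev \cite{MN} showed that enough twisting, in terms of $n$, forces the braid index to be $n$. Ito \cite{It} showed that it forces uniqueness of the $n$-braid representative. Both results rest on the Markov Theorem without stabilization \cite{BM06} and give no explicit constant. Feller and Hubbard \cite{FH} used the Upsilon invariant to prove that $|\omega|>n-1$ forces braid index $n$. They observed that $|\omega|=n-2$ does not, and asked whether $|\omega|>n-2$ suffices. They also asked whether their theorem holds for the bridge index. Part (b) answers both questions. To our knowledge (c) is the first explicit bound for uniqueness. For the bridge index in a fixed twist family, see \cite{BGL}, and for a class of positive braids, see \cite{KM}.

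Several of our tools are borrowed. Braid foliations are due to Bennequin and to Birman and Menasco (see \cite{BF}). Bounding $\omega$ by the singularities around a vertex is an idea of Ito and Kawamuro \cite{It,IK}, who applied it to essential surfaces. Thin position is due to Gabai \cite{Ga}, and the comparison of a sweep-out with a fibration follows \cite{RS,BS}.

\section{Background on braid foliations.}
\label{section:background}

Throughout, $n\geq 2$. Let $\theta:S^3\setminus A\to\mathbb R/2\pi\mathbb Z$ be a fibration whose fibres close up to discs $D_\theta$ with boundary $A$, the {\em pages}. The link $L$ crosses each page in $n$ points of the same sign, the {\em punctures}. An isotopy of $A$ always means an ambient isotopy that fixes $L$ and carries the pages along. A properly embedded arc in a punctured page is {\em inessential} if it cuts off a disc without punctures, and {\em essential} otherwise.\\

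\np{\bf Directions:} In $S^3\setminus L$, replace $A$ by the torus of its normal directions. The result fibres over the circle, and its universal cover is $\widetilde D\times\mathbb R$, where $\widetilde D$ is the universal cover of the punctured disc. The boundary of the planar surface $\widetilde D$ is a cyclically ordered collection of lines. Fix one line $\ell$ and orient it; this also orients $A$. The other lines form a linearly ordered set $\Lambda$.

A lift of an essential arc that starts on $\ell$ ends on some $x\in\Lambda$, which we call its {\em direction}. The direction is unchanged by homotopies in which the ends slide along the boundary. We order $\Lambda$ so that disjoint lifted arcs starting at points $p<p'$ of $\ell$ have directions $x\leq x'$.

The stabilizer of $\ell\times\mathbb R$ is generated by two commuting elements. One is the longitude $T$ of $A$, which moves $\ell$ forward by one period. The other is the meridian $\mu$, which raises $\theta$ by $2\pi$. Both preserve the order on $\Lambda$. Suppose that two disjoint essential arcs in a page have lifts starting at $p$ and $p'$, with $p<p'<Tp$. Comparing the second lift with the first and with its translate gives
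\begin{equation}\label{eq:disjoint}
x\leq x'\leq Tx.
\end{equation}

Up to inversion, $\mu$ and $T$ act as $\beta$ and $\Delta^2$ do in the Nielsen--Thurston action of the braid group, and $\omega(\beta)$ is the translation number of that action \cite{Ma,IK}. That is, if $T^{k_j}x\leq\mu^jx<T^{k_j+1}x$, then $k_j/j$ tends to $\pm\omega(\beta)$. After reversing $\theta$ if necessary, we take the limit to be $|\omega|=|\omega(\beta)|$. Consequently,
\begin{equation}\label{eq:omega}
\mbox{if $\mu x\leq T^kx$ for some $x\in\Lambda$, then $|\omega|\leq k$.}
\end{equation}

\np{\bf The foliation of a sphere:} Let $S$ be a sphere transverse to $A$ and $L$, meeting $L$ in $2b$ points. Write it as a regular level set $\{h=t\}$ of a function defined near $S$. The pages cut out a singular foliation of $S$. It is radial at the points of $S\cap A$, the {\em vertices}. An {\em event} is a point of $S\cap L$ or a tangency of $S$ with a page. We call $S$ {\em generic} if every tangency is a centre or a saddle disjoint from $L$, and no page contains two events.

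A page with no event is {\em regular}. It meets $S$ in a system of circles and arcs, and one arc ends at each vertex. These are the $b$-arcs of \cite{BF}. A vertex is {\em ascending} or {\em descending} according as $h$ increases or decreases there along $A$. Every arc has one end of each kind.

Let $S$ be generic. The events that involve arcs are of two types.
\begin{enumerate}
\item A {\em two-arc saddle} joins two different arcs and replaces them by two others.
\item A {\em one-arc event} is either a point of $L$ lying on an arc, or a saddle at which an arc absorbs or emits a circle. Its {\em weight} is $1$ in the first case. In the second case it is the number of punctures that the circle encloses in its page.
\end{enumerate}
The weight is thus the number of punctures that pass from one side of the arc to the other. Two-arc saddles and one-arc events of positive weight are called {\em effective}. No other event changes the isotopy class of any arc.\\

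\np{\bf Advances and retreats:} Consider the page containing an event. The curve systems just before and just after the event are isotopic to the level sets $\{h=t+\epsilon\}$ and $\{h=t-\epsilon\}$ in this page, in one order or the other. So the two systems can be drawn disjointly, with each new endpoint next to the old one. All ascending endpoints shift one way along $A$, and all descending endpoints shift the other way.

An effective event that involves the arc at a vertex $v$ is an {\em advance} at $v$ if that endpoint shifts forward, and a {\em retreat} at $v$ if it shifts backward. A two-arc saddle is an advance at two vertices, and an effective one-arc event is an advance at one. Let $a(v)$ be the number of advances at $v$.

The vertex $v$ determines a meridian of $A$. Lift this meridian to a line in $\ell\times\mathbb R$. Whenever the arc at $v$ is essential, its lift from this line has a direction $x_v(\theta)$, and $x_v(\theta+2\pi)=\mu x_v(\theta)$. Suppose that the arc at $v$ is essential both before and after an event, with directions $x$ and $x'$. By (\ref{eq:disjoint}),
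\begin{equation}\label{eq:turn}
x\leq x'\leq Tx\ \mbox{ for an advance,}\qquad x'\leq x\ \mbox{ for a retreat.}
\end{equation}

\np{\bf Blocks:} For each saddle at which an arc absorbs or emits a circle, choose a copy $c$ of that circle in a regular page very close to the saddle. Cut $S$ along all these circles. A piece that contains a vertex is called a {\em block}. A block is a union of leaves that end at vertices, together with a thin collar of circles at each boundary component. Each boundary circle $c$ of a block $W$ bounds a disc $Q_c\subset S$ on the side away from $W$.

\begin{lemma}\label{lemma:count}{\bf (The counting lemma)}:
Let $W$ be a block with $e$ vertices and $N$ effective one-arc events. The weights of these events add up to at most $2b$, and
$$\sum_{v\in W}a(v)=2(e-2)+N.$$
If $N=2b$, then each of the discs $Q_c$ contains at most one point of $L$.
\end{lemma}

\pf Suppose $W$ has $m$ boundary circles and $s$ two-arc saddles. Its singularities are the vertices, these $s$ saddles, and one more saddle for each boundary circle. Hence $2-m=\chi(W)=e-s-m$. So $s=e-2$, which gives the formula.

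If a boundary circle $c$ encloses $j$ punctures in its page, then it has linking number $\pm j$ with $L$. So $Q_c$ contains at least $j$ points of $L$. The discs $Q_c$ are disjoint from one another, and from the points of $L$ that lie on arcs of $W$. Thus an event of weight $j$ accounts for at least $j$ points of $S\cap L$, and different events account for different points. Both remaining statements follow. \endpf

\section{Part One: choosing the sphere}
\label{section:I}

Let $\Sigma$ be a $b$-bridge sphere for $L$. {\em In this section we assume that $A$ cannot be isotoped into $\Sigma$.}

Take a neighborhood $\Sigma\times[-1,1]$ in which $L$ is vertical. Let $h$ be the projection to $[-1,1]$, and put $S_t=h^{-1}(t)$. Each of the two trivial tangles has a graph as a spine, and the complement of the spine is a collar of $\Sigma$ in which $L$ is vertical. So by general position we may isotope $A$ into $\Sigma\times(-1,1)$, with $h|_A$ a Morse function having distinct critical values. Among such positions, first minimize the number of critical points. Then minimize the {\em width}, which is the sum of $|A\cap S_t|$ over one level $t$ from each gap between consecutive critical values.

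A regular value $t$ of $h|_A$ is {\em high} if, in some regular page, an arc of $S_t$ and an arc of $A$ with interior above $S_t$ together bound a disc without punctures. The disc may contain circles of $S_t$. {\em Low} is defined in the same way, with ``below'' for ``above''. Both conditions are open. Passing to an outermost arc shows that a level has an inessential arc in some regular page exactly when it is high or low.

\begin{lemma}\label{lemma:thin}{\bf (The thin position lemma, after \cite{Ga})}:
No level is both high and low.
\end{lemma}

\pf Suppose $t$ is both. Let $E_\pm$ be the two discs, with $\partial E_\pm=a_\pm\cup\alpha_\pm$, where $a_\pm\subset A$ and $\alpha_\pm\subset S_t$. If the discs lie in the same page they are disjoint. If not, they meet only in common endpoints of $a_+$ and $a_-$. So we can isotope $A$ across both, replacing $a_\pm$ by $\alpha_\pm$.

If $a_+$ and $a_-$ share both endpoints, then $A$ now lies in $S_t$, contrary to our assumption. If they share one, then $\alpha_+\cup\alpha_-$ can be tilted to be monotone, and at least two critical points disappear. If they share none, push $\alpha_+$ slightly below $S_t$ with a single maximum, and push $\alpha_-$ slightly above $S_t$ with a single minimum. Either the number of critical points drops, or we have only lowered one maximum and raised one minimum. In the latter case the two have passed each other, so the width drops. Each outcome contradicts minimality. \endpf

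Choose consecutive critical values $t_-<t_+$ of $h|_A$, the first a minimum and the second a maximum. Every level between them has vertices. A page that leaves the maximum in a downward direction shows that levels just below $t_+$ are high. Likewise, levels just above $t_-$ are low. Fix a low level $t_1$ and a high level $t_2$ with $t_-<t_1<t_2<t_+$.

For $t\in[t_1,t_2]$, the restrictions of $\theta$ to the spheres $S_t$ form a one-parameter family of circle-valued functions, with $2b$ marked points and with no critical points near the vertices. Perturb $\theta$ slightly, away from $A$, to make this family generic in the sense of Cerf theory. Then $S_t$ is generic except at finitely many {\em exceptional} levels, which we may take to differ from $t_1$ and $t_2$. Between exceptional levels the foliation changes by isotopy.

At an exceptional level exactly one page is at fault. We call a small interval of $\theta$ around that page the {\em window}. Outside the window the events and the curve systems change only by isotopy as $t$ passes the exceptional level. Inside it there are two possibilities.
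\begin{enumerate}
\item A centre and a saddle are born or cancel. Neither is effective, and the arcs are constant up to isotopy throughout the window.
\item Two events lie in the same page. We call this a {\em double level}. At a nearby level the window contains a {\em first}, a {\em middle} and a {\em last} curve system. Only the middle one depends on which side of the double level we are on.
\end{enumerate}

A generic level is {\em clean} if all of its arcs in regular pages are essential. It is {\em nearly clean} if it is close to a double level and its inessential arcs all belong to the middle system.

\begin{lemma}\label{lemma:levels}{\bf (The level lemma)}:
There are double levels $t_*\leq t^*$ with the following properties. The levels just below $t_*$ are low and nearly clean. The levels just above $t^*$ are high and nearly clean. Every generic level between $t_*$ and $t^*$ is clean.
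\end{lemma}

\pf Let $t_*$ be the supremum of the low levels in $[t_1,t_2]$, and let $t^*$ be the infimum of the high levels above $t_*$. By openness and Lemma \ref{lemma:thin}, no level in $[t_*,t^*]$ is high or low. The properties of being high and of being low are locally constant away from double levels. So $t_*$ and $t^*$ are double levels, the levels just below $t_*$ are low, and the levels just above $t^*$ are high. At these nearby levels, every curve system except the middle one is isotopic to a system that occurs at $t_*$ or $t^*$ itself. Its arcs are therefore essential. \endpf

An inessential arc has no direction, and in general an unbounded amount of twisting can be hidden while an arc is inessential. The next lemma shows that this does not happen at a nearly clean level.

\begin{lemma}\label{lemma:twist}{\bf (The twisting lemma)}:
At a clean or nearly clean level, $|\omega|\leq a(v)$ for every vertex $v$.
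\end{lemma}

\pf Follow the arc at $v$ once around the axis. If it is always essential, then (\ref{eq:turn}) gives $\mu x\leq T^{a(v)}x$, and (\ref{eq:omega}) applies.

Otherwise the arc $\gamma$ at $v$ in the middle system cuts off a disc $E$ without punctures. The arcs $\gamma_1,\gamma_2$ at $v$ in the first and last systems are essential; let $x_1,x_2$ be their directions. The same argument will apply once we show that one of the two events in the window is an advance at $v$, and that $x_2\leq Tx_1$.

Both events change the arc at $v$, so neither is a centre. At the double level they are distinct points of one page. Hence the first and last systems are obtained from the middle one by surgery along {\em disjoint} arcs $\rho_1$ and $\rho_2$. For a saddle, $\rho_i$ joins two points of the middle system, and the surgery is a band sum that respects the orientation of the curves as level sets. For a point of $L$, the arc $\rho_i$ joins the system to a puncture, and the surgery pushes the curve across that puncture.

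Since $\gamma_i$ is essential, $\rho_i$ has an end on $\gamma$ and leaves $\gamma$ on the side away from $E$. So $\gamma_1$ and $\gamma_2$ start on the same side of $\gamma$. Thus one of the two events is an advance at $v$ and the other is a retreat.

Delete $E$ from the page, and regard $\gamma$ as part of the boundary. This does not affect directions, and $\gamma$ lifts to an interval of $\ell$ shorter than one period. After its ends are slid along the boundary, $\gamma_i$ becomes an arc $\delta_i$ that starts in $\gamma$ and is one of the following:
\begin{enumerate}
\item the arc $\rho_i$, if both ends of $\rho_i$ are on $\gamma$;
\item the arc $\rho_i$ followed by part of another arc $\gamma'$ of the middle system, if $\rho_i$ ends on $\gamma'$;
\item a lasso that runs along $\rho_i$, around the puncture or circle at its end, and back.
\end{enumerate}
If $\rho_1$ and $\rho_2$ end on the same arc $\gamma'$, then by the orientations $\delta_1$ and $\delta_2$ follow $\gamma'$ to the same endpoint. They then share only a final segment, and can be pushed apart. Therefore $\delta_1$ and $\delta_2$ can be made disjoint unless both are lassos around the same circle. If they are disjoint, (\ref{eq:disjoint}) gives $x_2\leq Tx_1$.

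Suppose finally that both are lassos around a circle $c$. They go around it in the same sense, and $c$ encloses a puncture. The arcs $\rho_1,\rho_2$ cut the annulus between $c$ and the boundary into two discs. Let $R$ be the one that does not contain the part of $\gamma$ between the feet of $\rho_1$ and $\rho_2$. If $R$ has no puncture, then sliding $\rho_1$ across $R$ to $\rho_2$ shows that $x_2=T^{\pm1}x_1$. If $R$ has a puncture, then a lasso in $R$ around that puncture is an essential arc disjoint from $\delta_1$ and $\delta_2$. Both lifted arcs start between two consecutive lifts of its starting point. So $z\leq x_1,x_2\leq Tz$ for some $z\in\Lambda$. In either case $x_2\leq Tx_1$. \endpf

\section{Part Two: the alternating foliation.}
\label{section:II}

\subsection{Geometry of the foliated bridge sphere}

We keep the assumption and the notation of Section \ref{section:I}.

\begin{proposition}\label{prop:alternating}
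Suppose $b\geq3$ and $|\omega|>b-1$. A clean or nearly clean level has exactly two vertices and exactly $2b$ effective events, all of weight one. If the level is clean, then advances and retreats alternate at each vertex.
\end{proposition}

\pf By Lemma \ref{lemma:twist}, the integer $a(v)$ is at least $b$ for every vertex $v$. For a block with $e$ vertices, Lemma \ref{lemma:count} gives
$$be\leq 2(e-2)+N\leq2(e-2)+2b,$$
so $(b-2)(e-2)\leq0$. A block contains both ends of each of its arcs, so $e\geq2$. Hence every block has $e=2$ and $N=2b$. It has no two-arc saddles, and all of its effective events have weight one.

Suppose there were two blocks $W$ and $W'$. Then $W'$ lies in one of the discs $Q_c$ of $W$, and this disc contains at most one point of $L$. All but one of the complementary discs of $W'$ also lie in $Q_c$. So $W'$ has at most two effective events, which is fewer than $2b$. Thus there is only one block, and there are only two vertices.

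Let $v$ and $w$ be the ascending and the descending vertex, lifted so that $v<w<Tv$. Each effective event is an advance at one of them and a retreat at the other, so $a(v)=a(w)=b$. At a clean level, (\ref{eq:disjoint}) gives $x_v\leq x_w\leq Tx_v$ in every regular page.

Suppose two cyclically consecutive effective events are both advances at $v$. They are then both retreats at $w$. Using double primes for the directions after both events, we have
$$x_v''\leq x_w''\leq x_w\leq Tx_v.$$
So the two advances together cost only one power of $T$. Going once around the axis, starting just before these two events, gives $\mu x_v\leq T^{b-1}x_v$. This contradicts (\ref{eq:omega}). Since there are $b$ advances and $b$ retreats at $v$, they alternate. \endpf

\subsection{Moving the axis into the sphere}

\begin{proposition}\label{prop:axis}
Let $n\geq4$, and let $\Sigma$ be a $b$-bridge sphere for $L$ with $b\geq3$. If $|\omega|>b-1$, then $A$ can be isotoped into $\Sigma$.
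\end{proposition}

\pf Suppose not, and take $t_*\leq t^*$ from Lemma \ref{lemma:levels}. By Proposition \ref{prop:alternating} there are two vertices, so each regular page contains a single arc. Let $u$ be the number of punctures in the half of the page that contains the upper arc of $A$. The arc is inessential exactly when $u=0$, which makes the level high, or $u=n$, which makes it low. At clean and nearly clean levels, an advance at the ascending vertex lowers $u$ by one, and a retreat raises it by one.

Just above $t^*$ the middle system has $u=0$. The first and last systems are essential, so they have $u=1$. Hence $u=1$ at the ends of the window of $t^*$, at all nearby levels. In the same way, $u=n-1$ at the ends of the window of $t_*$. If $t_*=t^*$ the two windows coincide and $n=2$, which is excluded.

So $t_*<t^*$. At each generic level between them the advances and retreats alternate. Thus $u$ takes exactly two values $k$ and $k+1$, with $1\leq k\leq n-2$. The number $k$ does not change when we pass an exceptional level. Indeed, at most two of the $2b$ effective events lie in the window, so both values of $u$ occur outside the window, where nothing changes.

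Near $t^*$ the value $1$ occurs, so $k=1$. Near $t_*$ the value $n-1$ occurs, so $k=n-2$. Hence $n=3$, which is also excluded. \endpf

\subsection{Two axes on one sphere}

\begin{proposition}\label{prop:twoaxes}
Suppose $L$ is also a closed $n$-braid about an axis $A'$. Suppose that the sphere $S=D_0\cup D_\pi$ is also a union of two pages of $A'$. If $|\omega|>3$, then $A'$ is isotopic to $A$ in $S\setminus L$.
\end{proposition}

\pf Put $A'$ in minimal position with $A$ in $S\setminus L$. Each of the two curves separates the positive points of $S\cap L$ from the negative ones. So if they are disjoint they are parallel, and we are done. They cannot meet in exactly two points, since they would then bound a bigon without punctures. We suppose that they meet in $r\geq4$ points, and show that $|\omega|\leq3$.

List the lifts of these points to $\ell$ in order as $v_i$, $i\in\mathbb Z$, so that $v_{i+r}=Tv_i$. The arcs of $A'$ in the two pages are essential. For $\theta=0,\pi,2\pi$, let $x_\theta(v_i)$ be the direction of the arc of $A'$ in $D_\theta$ that starts at $v_i$. This is a nondecreasing function of $i$, and $x_{2\pi}=\mu x_0$. We claim that
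\begin{equation}\label{eq:half}
x_\pi(v_i)\leq Tx_0(v_i)\quad\mbox{for some }i.
\end{equation}

Suppose instead that $x_\pi(v_i)>Tx_0(v_i)$ for all $i$. Let $B$ be the ball $0\leq\theta\leq\pi$. It is also a product region between two pages of $A'$. So the product of an essential arc with an interval is a disc in $B\setminus L$ whose boundary $c$ is essential in $S\setminus L$ and meets $A'$ twice. Using geodesic representatives, we may put $c$ in minimal position with $A$ while keeping $|c\cap A'|\leq2$. The punctured pages are incompressible, so $c$ does meet $A$. Its arcs in $D_0$ and $D_\pi$ are essential.

Let $w\in\ell$ be a lift of a point of $c\cap A$, with $v_i<w<v_{i+1}$. Write $x_0(w)$ and $x_\pi(w)$ for the directions of the two arcs of $c$ at $w$. Suppose these arcs cross $A'$ in $j_0$ and $j_1$ points, so that $j_0+j_1\leq2$. The lift of the first misses one of the lifted arcs of $A'$ that start at $v_{i+1},\dots,v_{i+1+j_0}$. The lift of the second misses one of those that start at $v_{i-j_1},\dots,v_i$. Since $r\geq1+j_0+j_1$, we obtain
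$$x_\pi(w)\geq x_\pi(v_{i-j_1})>x_0(v_{i-j_1+r})\geq x_0(v_{i+1+j_0})\geq x_0(w).$$

Now lift $c$ to $\widetilde D\times[0,\pi]$. It passes through a sequence of boundary lines $\ell_0,\ell_1,\ell_2,\dots$, by arcs that lie alternately in the top and the bottom. After a deck transformation, the inequality just proved applies at each $\ell_k$. In the order based at $\ell_k$, the neighbor reached along the top is therefore strictly greater than the neighbor reached along the bottom. So the cyclic orientation of the triple $(\ell_{k-1},\ell_k,\ell_{k+1})$ alternates with $k$. Equivalently, the pair $\ell_k,\ell_{k+1}$ separates $\ell_{k-1}$ from $\ell_{k+2}$.

Let $I_k$ be the open interval of the cyclic order with ends $\ell_k,\ell_{k+1}$ that contains $\ell_{k+2}$. Then $I_{k+1}\subset I_k$. Hence $\ell_k\in I_0$ for all $k\geq2$, and the lift never returns to $\ell_0$. But $c$ bounds a disc in $B\setminus L$, so its lift is closed. This contradiction proves (\ref{eq:half}).

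The same argument in the ball $\pi\leq\theta\leq2\pi$ gives an index $j$ with $x_{2\pi}(v_j)\leq Tx_\pi(v_j)$. Translating by a power of $T$, we may assume that $i\leq j<i+r$. Then
$$\mu x_0(v_i)=x_{2\pi}(v_i)\leq x_{2\pi}(v_j)\leq Tx_\pi(v_j)\leq T^2x_\pi(v_i)\leq T^3x_0(v_i).$$
By (\ref{eq:omega}), $|\omega|\leq3$. \endpf

\section{Proof of the Main Theorem.}
\label{section:main}

\begin{theorem}\label{theorem:main}
Let $L$ be the closure of an $n$-braid $\beta$.
\begin{enumerate}
\item[(a)] If $L$ has a $b$-bridge sphere with $3\leq b<n$, then $|\omega(\beta)|\leq b-1$.
\item[(b)] If $n\geq3$ and $|\omega(\beta)|>n-2$, then the bridge index and the braid index of $L$ both equal $n$.
\item[(c)] If $n\geq4$ and $|\omega(\beta)|>n-1$, then $L$ has only one $n$-bridge sphere up to isotopy, and every $n$-braid whose closure is isotopic to $L$ is conjugate to $\beta$.
\end{enumerate}
\end{theorem}

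\pf (a) Here $n\geq4$. If $|\omega|>b-1$, then by Proposition \ref{prop:axis} we may assume that $A$ lies in the bridge sphere. It cuts the sphere into two discs. Each of them meets $L$ at least $n$ times, because $A$ has linking number $\pm n$ with $L$. So $2b\geq2n$, a contradiction.\\

(b) Suppose the bridge index is less than $n$. There are two cases.\\

\np{\bf Case 1:} $n\geq4$. Adding trivial bridges gives an $(n-1)$-bridge sphere. By (a), $|\omega|\leq n-2$.\\

\np{\bf Case 2:} $n=3$. This case follows from known classifications. If $L$ is the two-component unlink, then $\beta$ is conjugate to $\sigma_1^{\pm1}$ \cite{BM93}, and $\omega=0$. Otherwise the double branched cover of $L$ is a lens space or $S^3$. It is then an L-space with cyclic fundamental group. Baldwin \cite[Theorem 4.1]{Ba} shows that the double branched cover of a closed $3$-braid is an L-space only if the braid is conjugate to one of the following:
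\begin{enumerate}
\item $\Delta^{2d}\sigma_1\sigma_2^{-a_1}\cdots\sigma_1\sigma_2^{-a_k}$, with $|d|\leq1$ and with the $a_i\geq0$ not all zero;
\item $\Delta^{2d}\sigma_2^m$, with $d=\pm1$;
\item $\Delta^{2d}\sigma_1^{-m}\sigma_2^{-1}$, with $m\in\{1,2,3\}$ and $-1\leq d\leq2$.
\end{enumerate}
In the first two families $\omega=d$. In the third, $\omega$ is $d-\frac13$, $d-\frac12$ or $d-\frac23$. So the only braids on the list with $|\omega|>1$ are conjugates of $(\sigma_1\sigma_2)^{\pm4}$, $\Delta^{\pm3}$ and $(\sigma_1\sigma_2)^{\pm5}$. Up to orientation, their double branched covers are the links of the singularities $E_6$, $E_7$ and $E_8$. These have binary polyhedral fundamental groups, which are not cyclic. Hence $|\omega|\leq1$.\\

Both cases contradict the hypothesis. So the bridge index is $n$, and then so is the braid index.\\

(c) Let $\Sigma$ be an $n$-bridge sphere. By Proposition \ref{prop:axis} we may assume that $A\subset\Sigma$. Each of the two discs of $\Sigma\setminus A$ then meets $L$ in exactly $n$ points. In the exterior of $L\cup A$ it gives a surface that is homologous to a page and has the same Euler characteristic. Such a surface is isotopic to a fibre \cite{Th}. The second one lies in the complementary product, and so is parallel to the first \cite{Wa}. Thus $\Sigma$ is isotopic to $D_0\cup D_\pi$, through spheres transverse to $L$.

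Now let $\beta'$ be another $n$-braid with closure $L$, and let $A'$ be its axis. Two pages of $A'$ form an $n$-bridge sphere. By the previous paragraph we may assume that this sphere is $D_0\cup D_\pi$. Since $|\omega|>n-1\geq3$, Proposition \ref{prop:twoaxes} shows that $A'$ is isotopic to $A$ in the complement of $L$. If we orient both axes to have linking number $+n$ with $L$, the isotopy respects these orientations. So the two closed braids are isotopic in the solid torus, and $\beta'$ is conjugate to $\beta$ \cite{Mo}. \endpf

We end with a consequence for links transverse to the standard contact structure. A closed $n$-braid with exponent sum $e$ is such a link, with self-linking number $sl=e-n$, and every transverse link arises in this way \cite{Be}.

\begin{corollary}
Let $n\geq4$ and $|\omega(\beta)|>n-1$. Then the closure of $\beta$ has maximal self-linking number in its link type. Every transverse representative with that self-linking number is transversely isotopic to it.
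\end{corollary}

\pf Let $\beta_1$ be a braid of the same link type with $sl(\beta_1)\geq sl(\beta)$. We use the following theorem of Dynnikov and Prasolov \cite{DP} (see also \cite{LM}). There is a braid $\beta_0$ that is related to $\beta_1$ by conjugations, exchange moves and positive (de)stabilizations, and to $\beta$ by conjugations, exchange moves and negative (de)stabilizations.

The first set of moves consists of transverse isotopies \cite{BW}. If $\beta_0$ has $n_0$ strands, the second set gives
$$sl(\beta_1)=sl(\beta_0)=sl(\beta)-2(n_0-n).$$
By Theorem \ref{theorem:main}(b), $n_0\geq n$. Hence $n_0=n$ and $sl(\beta_1)=sl(\beta)$. By Theorem \ref{theorem:main}(c), $\beta_0$ is conjugate to $\beta$. \endpf

\begin{thebibliography}{BM06}

\bibitem[BS]{BS} D. Bachman and S. Schleimer, {\em Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. 13 (2005).

\bibitem[BGL]{BGL} K. Baker, C. Gordon and J. Luecke, {\em Bridge number and integral Dehn surgery}, Algebr. Geom. Topol. 16 (2016).

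\bibitem[Ba]{Ba} J. Baldwin, {\em Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. 1 (2008).

\bibitem[Be]{Be} D. Bennequin, {\em Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983).

\bibitem[BF]{BF} J. Birman and E. Finkelstein, {\em Studying surfaces via closed braids}, J. Knot Theory Ramifications 7 (1998).

\bibitem[BM93]{BM93} J. Birman and W. Menasco, {\em Studying links via closed braids III: classifying links which are closed 3-braids}, Pacific J. Math. 161 (1993).

\bibitem[BM06]{BM06} J. Birman and W. Menasco, {\em Stabilization in the braid groups I: MTWS}, Geom. Topol. 10 (2006).

\bibitem[BW]{BW} J. Birman and N. Wrinkle, {\em On transversally simple knots}, J. Differential Geom. 55 (2000).

\bibitem[DP]{DP} I. Dynnikov and M. Prasolov, {\em Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions}, Trans. Moscow Math. Soc. 74 (2013).

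\bibitem[FH]{FH} P. Feller and D. Hubbard, {\em Braids with as many full twists as strands realize the braid index}, J. Topol. 12 (2019).

\bibitem[Ga]{Ga} D. Gabai, {\em Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987).

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, {\em Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).

\bibitem[It]{It} T. Ito, {\em Braid ordering and the geometry of closed braid}, Geom. Topol. 15 (2011).

\bibitem[IK]{IK} T. Ito and K. Kawamuro, {\em Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017).

\bibitem[KM]{KM} S. Krishna and H. Morton, {\em Twist positivity, L-space knots, and concordance}, Selecta Math. 31 (2025).

\bibitem[LM]{LM} D. LaFountain and W. Menasco, {\em Embedded annuli and Jones' conjecture}, Algebr. Geom. Topol. 14 (2014).

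\bibitem[Ma]{Ma} A. Malyutin, {\em Twist number of (closed) braids}, St. Petersburg Math. J. 16 (2005).

\bibitem[MN]{MN} A. Malyutin and N. Netsvetaev, {\em Dehornoy's ordering on the braid group and braid moves}, St. Petersburg Math. J. 15 (2004).

\bibitem[Mo]{Mo} H. Morton, {\em Infinitely many fibred knots having the same Alexander polynomial}, Topology 17 (1978).

\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, {\em Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996).

\bibitem[Th]{Th} W. Thurston, {\em A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339.

\bibitem[Wa]{Wa} F. Waldhausen, {\em On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968).

\bibitem[Wr]{Wr} N. Wrinkle, {\em The Markov Theorem for transverse knots}, arXiv preprint (2002).

\end{thebibliography}
\end{document}
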